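\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Polynomial patterns in approximate lattices]{A polynomial Szemer\'edi theorem for approximate lattices in abelian and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

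\begin{abstract}
Under a divisibility condition, the Szemer\'edi theorem of Bj\"orklund and Fish for approximate lattices is extended from endomorphisms to polynomial maps, and from abelian to nilpotent groups. This proves their polynomial conjecture for all locally compact second countable $\bQ$-algebras, and for all finite-dimensional unital algebras over local fields of any characteristic. The main tool is a transference of syndetic multiple recurrence from countable groups to approximate lattices. We do not settle the conjecture for arbitrary rings. We show that it is equivalent to its special case for countable discrete rings, and that this case contains an open problem of Alon and Gowers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The polynomial Szemer\'edi Theorem and the aim of the paper}

Let $f_1,\ldots,f_r$ be integer polynomials without constant terms. Bergelson and Leibman \cite{BL} proved that a set of positive density in $\bZ$ contains a configuration $\{x,x+f_1(\lambda),\ldots,x+f_r(\lambda)\}$ with $\lambda \neq 0$. Bergelson and McCutcheon \cite{BM} showed that the $\lambda$ which occur form a syndetic set.

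Bj\"orklund and Fish \cite[Theorem 1.5]{BF} obtained a counterpart for \emph{linear} maps, with $\bZ$ replaced by an approximate lattice in a locally compact second countable (lcsc) abelian group. They asked for an extension to nilpotent groups and proposed the following polynomial version. Here $\Lambda^q$ is the $q$-fold sumset of $\Lambda$, and the other terms are recalled in Subsection \ref{subsec:frame}.

\begin{conjecture}[{\cite[Conjecture 1.2]{BF}}]
\label{Conj}
Let $\Lambda$ be a multiplicatively closed cut-and-project set in an lcsc ring $R$, and let $P_o \subset \Lambda$ have positive upper Banach density. Suppose that the polynomials $f_k(x) = \sum_{j=1}^d a_{k,j}x^j$, $k = 1,\ldots,r$, with coefficients in $R$, map $\Lambda$ into some $\Lambda^q$. Then
\[
\{ \lambda \in \Lambda \, : \, \{x, x + f_1(\lambda),\ldots,x+f_r(\lambda)\} \subset P_o \textrm{ for some $x$}\}
\]
is syndetic in $\Lambda$.
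\end{conjecture}

Our main result, Theorem \ref{Thm_MainComb}, contains \cite[Theorem 1.5]{BF} and addresses both problems. It proves Conjecture \ref{Conj} for a class of rings that includes $\bR$, $\mathbb{C}$, $\bQ_p$, the quaternions, the rational adeles, $\bF_p((t))$, and the matrix rings over all of these. Theorem \ref{Thm_Rest} describes what is left of the conjecture.

\subsection{Some motivating examples}

\subsubsection{A $p$-adic example}
The set $\Lambda_p = \bZ[1/p] \cap [-1,1]$ is a multiplicatively closed cut-and-project set in $\bQ_p$. Corollary \ref{cor_ring} gives the following.

\begin{theorem}
\label{Thm_Qp}
Let $P_o \subset \Lambda_p$ satisfy $\varlimsup_n p^{-n}|P_o \cap p^{-n}\bZ_p| > 0$, and let $f_1,\ldots,f_r$ be polynomials over $\bZ[1/p]$ without constant terms. Then the $\lambda \in \Lambda_p$ for which $P_o$ contains a translate of $\{0,f_1(\lambda),\ldots,f_r(\lambda)\}$ form a syndetic subset of $\Lambda_p$.
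\end{theorem}

\subsubsection{A nilpotent example}
Let $\mathbf{H}$ be the Heisenberg group and let $W$ be a bounded symmetric identity neighbourhood in $\mathbf{H}(\bR)$. View $\Lambda = \mathbf{H}(\bZ[1/p]) \cap W$ as a subset of $\mathbf{H}(\bQ_p)$. Theorem \ref{Thm_MainComb}, with $f_k(\lambda) = \lambda^k$, gives the following.

\begin{theorem}
If $P_o \subset \Lambda$ has positive upper Banach density and $r \geq 1$, then the $\lambda \in \Lambda$ for which $P_o$ contains a progression $\{x,\lambda x,\ldots,\lambda^r x\}$ form a syndetic subset of $\Lambda$.
\end{theorem}

\subsection{General framework}
\label{subsec:frame}

Throughout, $G$ is an lcsc nilpotent group with Haar measure $m_G$. Abelian groups are usually written additively. For $\Theta \subset G$, we write $\Theta^q$ for the set of products of $q$ elements of $\Theta$, and $\Theta^{(n)} = \{\theta^n : \theta \in \Theta\}$. We call $\Theta$ \emph{relatively dense} if $Q\Theta = G$ for a compact set $Q$.

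An \emph{approximate lattice} is a symmetric, uniformly discrete and relatively dense set $\Lambda \ni e$ such that $\Lambda^2 \subset F\Lambda$ for a finite set $F$. A set $S$ is \emph{$\Lambda$-syndetic} if $\Lambda \subset FS$ for a finite set $F$. If also $S \subset \Lambda$, we say that $S$ is \emph{syndetic in $\Lambda$}.

A sequence $(F_n)$ of bounded Borel sets of positive measure is a \emph{strong F\o lner sequence} if $m_G(CF_nC)/m_G(F_n) \ra 1$ for every bounded open identity neighbourhood $C$. The \emph{upper Banach density} $d^*(P)$ is the supremum of $\varlimsup_n |P \cap F_n|/m_G(F_n)$ over such sequences. (An additional condition on $(F_n)$ is imposed in \cite{BF}. It can be achieved by replacing $F_n$ with $F_nC$, so it does not affect $d^*$.)

As in \cite{BF}, our approximate lattices will satisfy the condition
\begin{equation}
\label{Lo}
\Lambda_o \Lambda_o^{-1} \subset \Lambda \quad \textrm{for some $\Lambda_o \subset \Lambda$ with $d^*(\Lambda_o) > 0$}.
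\end{equation}
The basic examples are the \emph{cut-and-project sets} $\mathrm{pr}_G(\Delta \cap (G \times W))$. Here $\Delta$ is a uniform lattice in a product $G \times H$ of lcsc groups, projecting injectively to $G$ and densely to $H$, and $W \subset H$ is a bounded symmetric identity neighbourhood; see \cite{BH}. Shrinking $W$ gives \eqref{Lo}.

We need three further notions.

\begin{itemize}
\item For a map $f$ between groups, put $D_hf(\gamma) = f(\gamma)^{-1}f(\gamma h)$. We call $f$ \emph{polynomial of degree at most $d$} if $D_{h_0}\cdots D_{h_d} f \equiv e$ for all $h_0,\ldots,h_d$. The polynomial maps into a nilpotent group form a group under pointwise multiplication, which contains the homomorphisms; see \cite{L02} and \cite[Section 4]{ZK16}.

\item $G$ is \emph{coarsely divisible} if there is $m \geq 1$ such that $(\Theta^{(n)})^m$ is relatively dense for every $n \geq 1$ and every symmetric relatively dense set $\Theta \ni e$. By Lemma \ref{Lemma_div}, this holds for compactly generated abelian groups, for divisible abelian groups, for simply connected nilpotent Lie groups, and for unipotent groups over $\bQ_p$.

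\item Let $\bK$ be a countably infinite field. We call $\Lambda$ \emph{$\bK$-stable} if $G$ is a $\bK$-vector space and, for each $u \in \bK$, finitely many translates of $\Lambda$ cover $u\Lambda$.
\end{itemize}

Let $\Gamma$ be a subgroup of $G$ containing $\Lambda$, let $N$ be a nilpotent group, and let $d \geq 1$. Maps $f_1,\ldots,f_r : \Gamma \ra N$ with $f_k(e) = e$ form a \emph{good family of degree $d$} if one of the following holds.
\begin{enumerate}[(A)]
\item $G$ and $N$ are abelian and each $f_k$ is additive.
\item $G$ is coarsely divisible and each $f_k$ is polynomial of degree at most $d$.
\item $\Lambda$ is $\bK$-stable, $\Gamma$ is a $\bK$-subspace, $N$ is a $\bK$-vector space, and
\begin{equation}
\label{diag}
f_k(\gamma) = \sum_{j=1}^d \beta_{k,j}(\gamma,\ldots,\gamma)
\end{equation}
for some $\bK$-multilinear maps $\beta_{k,j} : \Gamma^j \ra N$.
\end{enumerate}
In case (C), all constants may depend on $\bK$.

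\subsection{Main combinatorial results}

\begin{theorem}
\label{Thm_MainComb}
Let $\Lambda \subset G$ be an approximate lattice satisfying \eqref{Lo}, and let $P_o \subset \Lambda$ have positive upper Banach density. Let $f_1,\ldots,f_r : \Gamma \ra G$ be a good family of degree $d$ with $f_k(\Lambda) \subset \Lambda^q$ for all $k$. Then there is $c > 0$ such that
\[
S = \Big\{ \lambda \in \Lambda \, : \, d^*\Big(P_o \cap \bigcap_{k=1}^r f_k(\lambda)^{-1}P_o \Big) \geq c \Big\}
\]
is syndetic in $\Lambda$. The constant $c$ depends only on $G,\Lambda,q,r,d$ and $d^*(P_o)$.
\end{theorem}

\begin{remark}
Case (A) is \cite[Theorem 1.5]{BF}, now without continuity of the maps and with a uniform constant. Condition \eqref{Lo} cannot simply be dropped: for $P_o = 2\bZ+1$, $\Lambda = P_o \cup \{0\}$ and $f_1(\lambda) = \lambda$, we get $S = \{0\}$. For an arbitrary approximate lattice $\Lambda$, the theorem applies to $\Lambda^2$.
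\end{remark}

\begin{corollary}
\label{cor_ring}
Conjecture \ref{Conj} holds in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $nR$ is relatively dense in $(R,+)$ for every $n \geq 1$. This includes all lcsc $\bQ$-algebras, and all rings whose additive group is compactly generated.
\item $R$ is a finite-dimensional unital algebra over a non-discrete local field.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps $f_k$ have the form \eqref{diag} with $\beta_{k,j}(x_1,\ldots,x_j) = a_{k,j}x_1\cdots x_j$. In case (i), Lemma \ref{Lemma_div} shows that they satisfy (B). This also covers (ii) in characteristic zero. In positive characteristic, Lemma \ref{Lemma_field} provides a central subfield $\bK$ for which $\Lambda$ is $\bK$-stable, so (C) holds. Now apply Theorem \ref{Thm_MainComb}.
\end{proof}

\subsection{Main dynamical result}

A \emph{system} $(N,X,\mu,B)$ consists of an abstract group $N$, a measure-preserving action of $N$ on a probability space $(X,\mu)$, and a measurable set $B \subset X$. For $g_1,\ldots,g_r \in N$, we write
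\[
I(g_1,\ldots,g_r) = \mu\Big(B \cap \bigcap_{k=1}^r g_k^{-1}B\Big).
\]
The \emph{correlation function} of maps $f_1,\ldots,f_r : \Gamma \ra N$ is
\[
\varphi(\gamma) = I(f_1(\gamma),\ldots,f_r(\gamma)).
\]

\begin{theorem}[Polynomial recurrence along approximate lattices]
\label{Thm_MainErg}
Let $\Lambda \subset G$ be an approximate lattice satisfying \eqref{Lo}. Let $(N,X,\mu,B)$ be a system with $N$ nilpotent of step at most $s$ and $\mu(B) \geq \delta > 0$. Let $\varphi$ be the correlation function of a good family $f_1,\ldots,f_r$ of degree $d$. Then $\{\lambda \in \Lambda : \varphi(\lambda) \geq c\}$ is syndetic in $\Lambda$, for some $c > 0$ depending only on $G,\Lambda,\delta,r,d$ and $s$.
\end{theorem}

\begin{remark}
The transverse recurrence theorem \cite[Theorem 1.9]{BF} also extends, from endomorphisms to good families with $f_k(\Lambda) \subset \Lambda^q$. Indeed, in the notation used there, \cite[Lemma 2.3]{BF} identifies the transverse measure of $B \cap \bigcap_k (-f_k(\lambda)).B$ with $\varphi(\lambda)/m_G(V_o)$, where $\varphi$ is the correlation function for the set $V_o.B$.
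\end{remark}

\subsection{The conjecture for arbitrary rings}

We have neither proved nor disproved Conjecture \ref{Conj} in full. The next theorem shows that the remaining difficulty is already present for discrete rings. In part (i), rings are not required to have an identity.

\begin{theorem}
\label{Thm_Rest}
\begin{enumerate}[\rm (i)]
\item Conjecture \ref{Conj} is equivalent to its special case in which $R$ is countable and discrete and $\Lambda = R$.
\item This special case, even for $r = 1$, $f_1(x) = x^2$ and unital $R$, implies the following. If $\mathcal{A}_n$ is a family of graphs on $\{1,\ldots,n\}$, no two of which have as symmetric difference a clique on at least two vertices, then $|\mathcal{A}_n| = o(2^{\binom{n}{2}})$.
\end{enumerate}
\end{theorem}

The assertion in (ii) is a problem of Alon and Gowers; see \cite{Alon} and \cite[Problem 1.6]{RDT}. It is a test case for the density polynomial Hales--Jewett conjecture and, as far as we know, it is open.

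\subsection{Earlier work and the method}

If $\Lambda$ generates a finitely generated group, the IP polynomial theorems of \cite{BM,ZK14} offer another approach, in the spirit of the appendix of \cite{BF}. See also \cite{BRM} for finitely generated nilpotent groups, and \cite{BHK} for transverse recurrence in non-abelian groups. This approach does not reach Theorem \ref{Thm_Qp}. Every finitely generated subgroup meets $\Lambda_p$ in a finite set, and the finitary IP polynomial theorem that one would need is known only conditionally \cite{BZ}.

We instead pass to a genuine group of ``infinitesimal'' elements in an ultrapower of $\Lambda^4$. Such groups are central to Hrushovski's work on approximate subgroups \cite{Hr}, and we build ours with an argument of Sanders \cite{Sa}; compare \cite{MW}. The point is that in cases (B) and (C) this group can be made divisible. Averaging over dilates, as in Varnavides \cite{Va}, then gives an invariant mean for which $\varphi$ has positive average. Zorin-Kranich's extension \cite{ZK16} of Walsh's convergence theorem \cite{Wa} turns this into syndeticity.

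\subsection{Organization of the paper}

Section \ref{sec:Prel} contains the structural lemmas, and Section \ref{sec:corr} a correspondence principle. Countable groups are treated in Section \ref{sec:count}. Theorems \ref{Thm_MainErg} and \ref{Thm_MainComb} are proved in Sections \ref{sec:prfdyn} and \ref{sec:prfcomb}, and Theorem \ref{Thm_Rest} in the appendix.

\section{Preliminaries}
\label{sec:Prel}

\subsection{Syndetic sets and admissible sets}

Fix an approximate lattice $\Lambda \subset G$. Each $\Lambda^q$ is covered by finitely many left translates of $\Lambda$, and so meets every compact set in a finite set. It follows that a set $S \subset \Lambda^q$ is $\Lambda$-syndetic if and only if it is relatively dense. Indeed, if $G = QS$ with $Q$ compact, then $\Lambda \subset (Q \cap \Lambda^{q+1})S$, and the converse is clear.

Call $\Theta$ \emph{admissible} if it is symmetric, contains $e$, lies in some $\Lambda^q$ and is $\Lambda$-syndetic. Admissible sets are approximate lattices, and each of them is covered by finitely many left translates of any other.

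\begin{lemma}
\label{Lemma_shrink}
Let $\Theta$ be admissible.
\begin{enumerate}[\rm (i)]
\item If $\Psi$ is symmetric and $\Theta \subset F\Psi$ with $F$ finite, then $\Theta^2 \cap \Psi^2$ is admissible.
\item There is an admissible set $\Psi$ with $\Psi^8 \subset \Theta^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $x \in F$ with $\Theta \cap x\Psi \neq \emptyset$, choose $\theta_x$ in this intersection. Then $\Theta \cap x\Psi \subset \theta_x(\Theta^2 \cap \Psi^2)$. So $\Theta^2 \cap \Psi^2$ is $\Lambda$-syndetic, and the other properties are clear.

(ii) We follow \cite{Sa}. As an abstract group, $G$ is amenable, so there is a two-sided invariant, finitely additive probability measure $\fM$ on all subsets of $G$. Choose an identity neighbourhood $V$ with $\Theta^4 \cap VV^{-1} = \{e\}$, and put $\fm(E) = \fM(EV)$. Then $\fm$ is monotone, subadditive, left invariant and bounded by $1$. It is additive on subsets of $\Theta^2$, because the sets $xV$, $x \in \Theta^2$, are disjoint. Finitely many right translates of $\Theta V$ cover $G$, so $\fm(\Theta) > 0$. Hence
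\[
a := \inf\{ \fm(C\Theta) \, : \, C \subset \Theta, \ \fm(C) > 0\} \geq \fm(\Theta) > 0.
\]
Choose $C \subset \Theta$ with $\fm(C) > 0$ and $\fm(C\Theta) < 11a/10$, and let
\[
\Psi = \{ g \in \Theta^2 \, : \, \fm(gC \cap C) > 0 \}.
\]
This set is symmetric and contains $e$. Let $F \subset \Theta$ be maximal subject to $\fm(xC \cap yC) = 0$ for distinct $x,y \in F$. Then $|F| \leq 1/\fm(C)$, and maximality gives $\Theta \subset F\Psi$. Thus $\Psi$ is admissible.

For $g \in \Psi$, the set $gC\Theta \cap C\Theta$ contains $(gC \cap C)\Theta$, so $\fm(C\Theta \setminus gC\Theta) < a/10$. By subadditivity and invariance,
\[
\fm(C\Theta \setminus gC\Theta) < 8a/10 < \fm(C\Theta) \quad \textrm{for all $g \in \Psi^8$}.
\]
For such $g$, the sets $gC\Theta$ and $C\Theta$ therefore intersect, and so $g \in \Theta^4$.
\end{proof}

\begin{lemma}
\label{Lemma_chain}
There are admissible sets $\Lambda^4 = \Lambda_0 \supset \Lambda_1 \supset \cdots$ with $\Lambda_{j+1}^2 \subset \Lambda_j$ for all $j$. Moreover:
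\begin{enumerate}[\rm (i)]
\item If $G$ is coarsely divisible with constant $m$, we can arrange that for each $n \geq 1$, $\Lambda_{j+1} \subset (\Lambda_j^{(n)})^{8m}$ for infinitely many $j$.
\item If $\Lambda$ is $\bK$-stable, we can arrange that for each $u \in \bK^\times$, $u\Lambda_{j+1} \subset \Lambda_j$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct admissible sets $\Theta_j$, starting with $\Theta_0 = \Lambda$, and put $\Lambda_j = \Theta_j^4$. Assign to each $j$ an integer $n$ in case (i), or a scalar $u$ in case (ii), so that every value is used infinitely often.

Given $\Theta_j$, choose an admissible $\Theta$ with $\Theta^8 \subset \Lambda_j$. Let $\Psi = (\Theta^{(n)})^m$ in case (i), $\Psi = u^{-1}\Theta$ in case (ii), and $\Psi = \Theta$ otherwise. In each case $\Psi$ is symmetric and finitely many left translates of it cover $\Theta$. In (i), this holds because $\Psi \subset \Theta^{nm}$ is relatively dense. In (ii), it holds because finitely many translates of $\Theta$ cover $u\Theta$. Both parts of Lemma \ref{Lemma_shrink} together give an admissible $\Theta_{j+1}$ with
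\[
\Lambda_{j+1}^2 = \Theta_{j+1}^8 \subset (\Theta^2 \cap \Psi^2)^4 \subset \Lambda_j \cap \Psi^8.
\]
Finally, $\Psi^8 \subset (\Lambda_j^{(n)})^{8m}$ in case (i), and $\Psi^8 \subset u^{-1}\Lambda_j$ in case (ii).
\end{proof}

\subsection{Coarse divisibility and central subfields}

\begin{lemma}
\label{Lemma_div}
$G$ is coarsely divisible if either
\begin{enumerate}[\rm (i)]
\item $G$ is abelian and $nG$ is relatively dense for every $n \geq 1$, or
\item $G$ is the group of $k$-points of a unipotent group over a non-discrete local field $k$ of characteristic zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Q + \Theta = G$, then $nQ + \Theta^{(n)} = nG$. So $m = 1$ works.

(ii) Let $G = G_1 \supset \cdots \supset G_{s+1} = \{e\}$ be the lower central series. The quotients $A_i = G_i/G_{i+1}$ are finite-dimensional $k$-vector spaces. The commutator induces bilinear maps $A_1 \times A_i \ra A_{i+1}$ whose images span $A_{i+1}$.

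The set $\Psi_1 = \Theta^{(n)}$ has relatively dense image in $A_1$. It therefore contains elements $\psi_1,\ldots,\psi_l$ projecting to a basis of $A_1$. Define
\[
\Psi_{i+1} = \{ [\psi_1,x_1] \cdots [\psi_l,x_l] \, : \, x_1,\ldots,x_l \in \Psi_i \} \subset G_{i+1}.
\]
This formula induces a surjective linear map $A_i^l \ra A_{i+1}$. By induction, $\Psi_i$ has relatively dense image in $A_i$ for every $i$. Thus $G_i = Q_iG_{i+1}\Psi_i$ with $Q_i$ compact, and so $G = Q_1 \cdots Q_s\Psi_s \cdots \Psi_1$. Finally, $\Psi_s \cdots \Psi_1 \subset \Psi_1^m$ for some $m$ depending only on $l$ and $s$.
\end{proof}

\begin{lemma}
\label{Lemma_field}
Let $R \neq 0$ be a finite-dimensional unital algebra over a non-discrete local field $k$ of characteristic $p > 0$. Let $\Lambda$ be a multiplicatively closed approximate lattice in $(R,+)$. Then $\Lambda$ is $\bK$-stable for some countably infinite central subfield $\bK \subset R$.
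\end{lemma}

\begin{proof}
Since $\Lambda$ is relatively dense, it contains a $k$-basis $b_1,\ldots,b_l$ of $R$. The kernel of the linear map $\kappa(x) = (xb_i - b_ix)_{i \leq l}$ is the centre of $R$, and every coordinate of $\kappa(\Lambda)$ lies in $\Lambda + \Lambda$.

Take a compact $Q$ with $R = Q + \Lambda$. For $t \in k$, write $t \cdot 1 = y_t + \lambda_t$ with $y_t \in Q$ and $\lambda_t \in \Lambda$. Then $\kappa(\lambda_t) = -\kappa(y_t)$ is bounded, so it takes only finitely many values. Hence it is constant on an unbounded set $T \subset k$. Fix $t_o \in T$. For $t \in T$, the element
\[
\theta = \lambda_t - \lambda_{t_o} = (t-t_o)\cdot 1 - (y_t - y_{t_o})
\]
is central. The eigenvalues of left multiplication by elements of $Q - Q$ are uniformly bounded. So, for large $t$, all eigenvalues of multiplication by $\theta$ have absolute value greater than $1$, and are thus transcendental over $\bF_p$. Every non-zero polynomial over $\bF_p$ therefore takes an invertible value at $\theta$, and $\bK = \bF_p(\theta)$ is a countably infinite central subfield.

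Since $\theta\Lambda \subset \Lambda + \Lambda$, each element of $\bF_p[\theta]$ maps $\Lambda$ into some $\Lambda^q$. Let $u = w/v$ with $v,w \in \bF_p[\theta]$ and $v \neq 0$. The set $v\Lambda$ is relatively dense, so $\Lambda \subset F + v\Lambda$ with $F$ finite. Then $u\Lambda \subset uF + w\Lambda$, which is covered by finitely many translates of $\Lambda$.
\end{proof}

\subsection{Limits of systems}
\label{subsec:lim}

Fix a non-principal ultrafilter $\omega$ on $\bN$. A group $M$ acts on $\{0,1\}^M$ by $(h\xi)_g = \xi_{gh}$. The set $B = \{\xi : \xi_e = 1\}$ satisfies $g^{-1}B = \{\xi : \xi_g = 1\}$. Given probability measures $\nu_i$ on the product $\sigma$-algebra, Kolmogorov's extension theorem gives a probability measure $\lim_\omega \nu_i$, defined on cylinder sets by taking limits along $\omega$.

\begin{lemma}
\label{Lemma_limit}
Let $(N_i,X_i,\mu_i,B_i)$ be systems, and let $M$ be a countable subgroup of the ultraproduct $\prod_\omega N_i$. There is a system $(M,X,\mu,B)$, with $X$ compact and metrizable, such that
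\[
\mu\Big(\bigcap_{g \in E} g^{-1}B\Big) = \lim_\omega \mu_i\Big(\bigcap_{g \in E} g_i^{-1}B_i\Big) \quad \textrm{for all finite $E \subset M$}.
\]
\end{lemma}

\begin{proof}
Choose a representative $(g_i)$ of each $g \in M$. Let $\nu_i$ be the image of $\mu_i$ under $x \mapsto (\chi_{B_i}(g_ix))_{g \in M}$, and put $\mu = \lim_\omega \nu_i$. For $g,h \in M$ we have $(gh)_i = g_ih_i$ for $\omega$-almost all $i$, and $h_i$ preserves $\mu_i$. Hence $\mu$ is invariant. The formula holds by construction.
\end{proof}

\section{A correspondence principle for approximate lattices}
\label{sec:corr}

We use the thickening argument from \cite[Lemma 2.3 and Appendix]{BF}. Since we do not need the action to be continuous, a symbolic model suffices.

\begin{theorem}
\label{Thm_Corr}
Let $P \subset \Lambda$ have positive upper Banach density and let $q \geq 1$. Let $V$ be a bounded open symmetric identity neighbourhood with $V^2 \cap \Lambda^{q+2} = \{e\}$. There is a system $(G,X,\mu,B)$ with $\mu(B) \geq \frac{1}{2} m_G(V) \, d^*(P)$ and
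\[
I(g_1,\ldots,g_r) \leq m_G(V) \cdot d^*\Big(P \cap \bigcap_{k=1}^r g_k^{-1}P\Big) \quad \textrm{for all $g_1,\ldots,g_r \in \Lambda^q$}.
\]
\end{theorem}

\begin{proof}
The sets $yV$, $y \in P$, are disjoint. So, for every $P' \subset P$ and every strong F\o lner sequence $(F_n)$,
\begin{equation}
\label{count}
m_G(V)\,|P' \cap F_n| \leq m_G(P'V \cap F_nV) \leq m_G(V)\,|P' \cap F_nV^2|.
\end{equation}
In particular, $d^*(P)$ is finite. Choose $(F_n)$ with $|P \cap F_n| \geq \frac{1}{2}d^*(P)\,m_G(F_n)$ for all $n$.

Let $\nu_n$ be the image of normalized Haar measure on $F_nV$ under $x \mapsto (\chi_{PV}(gx))_{g \in G}$, and let $\mu = \lim_\omega \nu_n$ on $X = \{0,1\}^G$. Take $B$ as in Subsection \ref{subsec:lim}. For each $h \in G$ we have $m_G(hF_nV \triangle F_nV) = o(m_G(F_n))$, so $\mu$ is invariant. The first inequality in \eqref{count} gives the bound on $\mu(B)$.

Now let $g_1,\ldots,g_r \in \Lambda^q$ and $P' = P \cap \bigcap_k g_k^{-1}P$. Suppose that $x = yv$ and $g_kx = y_kv_k$, with $y,y_k \in P$ and $v,v_k \in V$. Then
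\[
y_k^{-1}g_ky = v_kv^{-1} \in \Lambda^{q+2} \cap V^2 = \{e\},
\]
so $y \in P'$. Hence $PV \cap \bigcap_k g_k^{-1}PV = P'V$, and
\[
I(g_1,\ldots,g_r) = \lim_\omega \frac{m_G(P'V \cap F_nV)}{m_G(F_nV)}.
\]
The sequence $(F_nV^2)$ is strong F\o lner and $m_G(F_nV^2)/m_G(F_nV) \ra 1$. The second inequality in \eqref{count} thus bounds this limit by $m_G(V)\,d^*(P')$.
\end{proof}

\section{Polynomial multiple recurrence for countable groups}
\label{sec:count}

A subset of a group is \emph{syndetic} if finitely many left translates of it cover the group. This section proves the following theorem.

\begin{theorem}
\label{Thm_count}
Let $\Gamma$ be a countable group and let $(N,X,\mu,B)$ be a system with $\mu(B) \geq \delta > 0$. Let $f_1,\ldots,f_r : \Gamma \ra N$ satisfy $f_k(e) = e$ and one of the following conditions.
\begin{enumerate}
\item[\rm (A$'$)] $\Gamma$ and $N$ are abelian and each $f_k$ is additive.
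\item[\rm (B$'$)] $\Gamma$ and $N$ are nilpotent of step at most $s$, the group $\Gamma/[\Gamma,\Gamma]$ is divisible, and each $f_k$ is polynomial of degree at most $d$.
\item[\rm (C$'$)] $\Gamma$ and $N$ are $\bK$-vector spaces and \eqref{diag} holds with $\bK$-multilinear $\beta_{k,j}$.
\end{enumerate}
Then $\{\gamma \in \Gamma : \varphi(\gamma) > c\}$ is syndetic, for some $c > 0$ depending only on $\delta,r,d$ and $s$.
\end{theorem}

\subsection{Results from the literature}

\begin{theorem}
\label{Thm_known}
Let $(N,X,\mu,B)$ be a system with $N$ countable, $X$ standard Borel and $\mu(B) > 0$. Below, $k$ ranges over $1,\ldots,r$.
\begin{enumerate}[\rm (a)]
\item \emph{(Furstenberg--Katznelson \cite{FK})} If $N$ is abelian and $w_{k,l} \in N$ for $l \geq 1$, then there is a finite non-empty $\alpha \subset \bN$ with $I\big((\sum_{l \in \alpha} w_{k,l})_k\big) > 0$.
\item \emph{(Leibman \cite{L98})} If $N$ is nilpotent and $h_k : \bZ \ra N$ are polynomial with $h_k(0) = e$, then there is $n \geq 1$ with $I\big((h_k(n))_k\big) > 0$.
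\item \emph{(Bergelson--Leibman--McCutcheon \cite{BLM})} If $N$ is a $\bK$-vector space and $w_{k,j} \in N$ for $1 \leq j \leq d$, then there is $u \in \bK^\times$ with $I\big((\sum_j u^jw_{k,j})_k\big) > 0$.
\end{enumerate}
\end{theorem}

Leibman states (b) for products of powers of group elements whose exponents are integer-valued polynomials vanishing at $0$. Every $h_k$ has this form, by Taylor expansion \cite[Appendix A]{GT}. In (c), one restricts the action to the finite-dimensional span of the $w_{k,j}$.

\begin{theorem}[Zorin-Kranich {\cite[Theorem 1.1]{ZK16}}]
\label{Thm_ZK}
Let $\Gamma$ be a countable amenable group, let $(N,X,\mu,B)$ be a system with $N$ nilpotent, and let $f_1,\ldots,f_r : \Gamma \ra N$ be polynomial. Then the averages of $\varphi$ along all left F\o lner sequences in $\Gamma$ converge to one and the same limit $\ell$.
\end{theorem}

If $(E_n)$ is a left F\o lner sequence, then so is $(E_n\gamma_n)$ for any $\gamma_n \in \Gamma$. Hence $|E_n|^{-1}\sum_{\eta \in E_n}\varphi(\eta\gamma) \ra \ell$ uniformly in $\gamma$. This has two consequences:
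\begin{gather}
\fM(\varphi) = \ell \quad \textrm{for every left invariant mean $\fM$ on $\Gamma$}; \label{mean} \\
\textrm{if $\ell > 0$, then $\{\gamma : \varphi(\gamma) > \ell/2\}$ is syndetic}. \label{synd}
\end{gather}

\subsection{Uniform versions}

The following is a compactness argument of the kind used in \cite{BHMP}. Enumerate $\bK^\times = \{u_1,u_2,\ldots\}$.

\begin{lemma}
\label{Lemma_unif}
Given $r,d,s$ and $\delta > 0$, there is an integer $L = L(\delta)$ such that the following hold for every system with $\mu(B) \geq \delta$.
\begin{enumerate}[\rm (a)]
\item If $N$ is abelian and $w_{k,l} \in N$ for $l \leq L$, then $I\big((\sum_{l \in \alpha} w_{k,l})_k\big) \geq 1/L$ for some non-empty $\alpha \subset \{1,\ldots,L\}$.
\item If $N$ is nilpotent of step at most $s$, and $h_k : \bZ \ra N$ have degree at most $d$ and $h_k(0) = e$, then $I\big((h_k(n))_k\big) \geq 1/L$ for some $1 \leq n \leq L$.
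\item If $N$ is a $\bK$-vector space and $w_{k,j} \in N$ for $j \leq d$, then $I\big((\sum_j u_n^jw_{k,j})_k\big) \geq 1/L$ for some $n \leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion remains true when $L$ is increased, so we may treat them separately. If (b) fails, choose a counterexample $N_i$, $h_{k,i}$ for each $L = i$. The ultraproduct $\prod_\omega N_i$ is nilpotent of step at most $s$, and the sequences $h_k(n) = (h_{k,i}(n))_i$ in it have degree at most $d$. Apply Lemma \ref{Lemma_limit} to the subgroup generated by their values. This gives a system with $\mu(B) \geq \delta$ and $I((h_k(n))_k) = 0$ for all $n \geq 1$, contradicting Theorem \ref{Thm_known}(b).

The other two parts are proved in the same way. In (a), set $w_{k,l} = 0$ for $l > i$ in the $i$-th counterexample. In (c), use the $\bK$-span of the resulting vectors $w_{k,j}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_count}}

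\emph{Case} (A$'$). Let $L = L(\delta)$ and $c = 1/(2L)$. If the conclusion fails, then every finite subset of $\Gamma$ has a translate on which $\varphi \leq c$. We can therefore choose $\gamma_1,\ldots,\gamma_L$ successively so that $\varphi(\sum_{l \in \alpha}\gamma_l) \leq c$ for all non-empty $\alpha$. This contradicts Lemma \ref{Lemma_unif}(a) with $w_{k,l} = f_k(\gamma_l)$.

\smallskip
\emph{Case} (C$'$). Let $L = L(\delta)$. Apply Lemma \ref{Lemma_unif}(c) with $w_{k,j} = \beta_{k,j}(\gamma,\ldots,\gamma)$ to get
\[
\sum_{n=1}^L \varphi(u_n\gamma) \geq 1/L \quad \textrm{for all $\gamma \in \Gamma$}.
\]
Multiplication by $u_n$ is an automorphism of $\Gamma$, so it takes invariant means to invariant means. By \eqref{mean}, $L\ell \geq 1/L$, and \eqref{synd} finishes the proof.

\smallskip
\emph{Case} (B$'$). Put $\delta_0 = \delta$, $L_i = L(\delta_{i-1})$ and $\delta_i = 1/L_i$ for $1 \leq i \leq s$. Let $\mathcal{N}$ be the set of tuples $\mathbf{n} = (n_1,\ldots,n_s)$ with $1 \leq n_i \leq L_i$. We claim that
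\begin{equation}
\label{dilates}
\sum_{\mathbf{n} \in \mathcal{N}} \varphi(\eta_1^{n_1}\cdots\eta_s^{n_s}) \geq \delta_s \quad \textrm{for all $\eta_1,\ldots,\eta_s \in \Gamma$}.
\end{equation}
Since $\varphi(e) \geq \delta_0$, it suffices to show the following: if $\varphi(\gamma) \geq \delta_{i-1}$ and $\eta \in \Gamma$, then $\varphi(\gamma\eta^n) \geq \delta_i$ for some $1 \leq n \leq L_i$. Put
\[
B' = B \cap \bigcap_k f_k(\gamma)^{-1}B \qquad \textrm{and} \qquad h_k(n) = f_k(\gamma)^{-1}f_k(\gamma\eta^n).
\]
Then $\mu(B') \geq \delta_{i-1}$ and $h_k(0) = e$. Also $D_th_k(n) = (D_{\eta^t}f_k)(\gamma\eta^n)$, so $h_k$ has degree at most $d$. Since
\[
B' \cap \bigcap_k h_k(n)^{-1}B' \subset B \cap \bigcap_k f_k(\gamma\eta^n)^{-1}B,
\]
Lemma \ref{Lemma_unif}(b), applied to $B'$, provides the required $n$. This proves \eqref{dilates}.

Let $\Gamma = \Gamma_1 \supset \cdots \supset \Gamma_{s+1} = \{e\}$ be the lower central series. Each $A_i = \Gamma_i/\Gamma_{i+1}$ is a quotient of $A_1^{\otimes i}$, and is thus divisible. Choose invariant means $\fm_i$ on $A_i$ and sections $\sigma_i : A_i \ra \Gamma_i$. For $\mathbf{n} \in \mathcal{N}$ and bounded $\psi$ on $\Gamma_i$, define
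\[
\fM_{\mathbf{n},i}(\psi) = \int \cdots \int \psi\big(\sigma_i(a_i)^{n_i}\cdots\sigma_s(a_s)^{n_s}\big) \, d\fm_s(a_s) \cdots d\fm_i(a_i),
\]
and let $\fM_{\mathbf{n},s+1}$ be evaluation at $e$.

We show by downward induction that $\fM_{\mathbf{n},i}$ is a left invariant mean on $\Gamma_i$. By the induction hypothesis, $\gamma \mapsto \fM_{\mathbf{n},i+1}(\psi(\gamma \, \cdot))$ descends to a function $\widetilde{\psi}$ on $A_i$, and
\[
\fM_{\mathbf{n},i}(\psi) = \int \widetilde{\psi}(n_ia) \, d\fm_i(a).
\]
Translating $\psi$ on the left translates $\widetilde{\psi}$ by an element of $A_i$. By divisibility, this element equals $n_ib$ for some $b \in A_i$, so the integral does not change.

Now take $\eta_i = \sigma_i(a_i)$ in \eqref{dilates} and integrate. By \eqref{mean},
\[
L_1 \cdots L_s \cdot \ell = \sum_{\mathbf{n} \in \mathcal{N}} \fM_{\mathbf{n},1}(\varphi) \geq \delta_s,
\]
and \eqref{synd} finishes the proof. \qed

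\section{Proof of Theorem \ref{Thm_MainErg}}
\label{sec:prfdyn}

Let $\Gamma^\omega$ and $N^\omega$ denote the ultrapowers of $\Gamma$ and $N$. The next proposition converts a failure of syndeticity in an approximate lattice into a failure of syndeticity in a countable group.

\begin{proposition}[Transference]
\label{Prop_transfer}
Let $(N,X,\mu,B)$ be a system, and let $f_1,\ldots,f_r : \Gamma \ra N$ have correlation function $\varphi$. Let $c_i \ra c$, and suppose that none of the sets
\[
S_i = \{\lambda \in \Lambda^4 \, : \, \varphi(\lambda) \geq c_i\}
\]
is $\Lambda$-syndetic. Then there are countable subgroups $\Gamma' < \Gamma^\omega$ and $N' < N^\omega$, and a system $(N',X',\mu',B')$ with $\mu'(B') = \mu(B)$, such that:
\begin{enumerate}[\rm (i)]
\item the maps $f_k'$ induced by the $f_k$ send $\Gamma'$ to $N'$;
\item for their correlation function $\varphi'$, the set $\{\varphi' > c\}$ is not syndetic in $\Gamma'$.
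\end{enumerate}
If the $f_k$ satisfy {\rm (A), (B)} or {\rm (C)}, we can arrange that the $f'_k$ satisfy {\rm (A$'$), (B$'$)} or {\rm (C$'$)} respectively. If the $f_k$ have the form \eqref{diag} with multi-additive $\beta_{k,j}$, we can arrange the same for the $f_k'$.
\end{proposition}

\subsection{Proof of Theorem \ref{Thm_MainErg} assuming Proposition \ref{Prop_transfer}}
\label{subsec:prod}

Apply Theorem \ref{Thm_Corr} to $P = \Lambda_o$ with $q = 4$, and call the resulting system $(G,X_o,\mu_o,B_o)$. Consider the product system
\[
(N \times G, \ X \times X_o, \ \mu \otimes \mu_o, \ B \times B_o)
\]
and the $r+1$ maps $\gamma \mapsto (f_k(\gamma),e)$, $k \leq r$, and $\gamma \mapsto (e,\gamma)$. These form a good family of degree $d$, with correlation function
\[
\widetilde{\varphi}(\gamma) = \varphi(\gamma) \cdot \mu_o(B_o \cap \gamma^{-1}B_o).
\]
If $\lambda \in \Lambda^4$ and the second factor is positive at $\lambda$, then $\Lambda_o \cap \lambda^{-1}\Lambda_o \neq \emptyset$ by Theorem \ref{Thm_Corr}. Hence $\lambda \in \Lambda_o\Lambda_o^{-1} \subset \Lambda$. Therefore, for every $c > 0$,
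\begin{equation}
\label{into}
\{\lambda \in \Lambda^4 : \widetilde{\varphi}(\lambda) \geq c\} \subset \{\lambda \in \Lambda : \varphi(\lambda) \geq c\}.
\end{equation}
Let $c$ be the constant from Theorem \ref{Thm_count} for $r+1$ maps of degree $d$, measure $\delta\mu_o(B_o)$, and the larger of $s$ and the step of $G$. Suppose that the left-hand side of \eqref{into} is not $\Lambda$-syndetic. Then Proposition \ref{Prop_transfer}, with $c_i = c$, produces a counterexample to Theorem \ref{Thm_count}. So both sides of \eqref{into} are $\Lambda$-syndetic. \qed

\subsection{Proof of Proposition \ref{Prop_transfer}}

Take the sets $\Lambda_j$ from Lemma \ref{Lemma_chain}, with property (i) of that lemma in case (B) and property (ii) in case (C). Define
\[
\mathbf{\Gamma} = \{ (\gamma_i) \in \Gamma^\omega \, : \, \textrm{for each $j$, $\gamma_i \in \Lambda_j$ for $\omega$-almost all $i$} \}.
\]
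The $\Lambda_j$ are symmetric and $\Lambda_{j+1}^2 \subset \Lambda_j$, so $\mathbf{\Gamma}$ is a group. For $\gamma = (\gamma_i) \in \mathbf{\Gamma}$, put $\varphi_\omega(\gamma) = \lim_\omega \varphi(\gamma_i)$. We verify three properties.

\smallskip
(1) \emph{For every finite $E \subset \mathbf{\Gamma}$, there is $\gamma \in \mathbf{\Gamma}$ with $\varphi_\omega \leq c$ on $E\gamma$.}

Choose representatives for the elements of $E$, and let $E_i \subset \Gamma$ be the set of their $i$-th coordinates. Since $\Lambda_i$ is $\Lambda$-syndetic and $S_i$ is not, there is $\gamma_i \in \Lambda_i \setminus E_i^{-1}S_i$. The chain is decreasing, so $\gamma = (\gamma_i)$ belongs to $\mathbf{\Gamma}$. Let $\eta \in E$. For $\omega$-almost all $i$, the element $\eta_i\gamma_i$ lies in $\Lambda_0 = \Lambda^4$ but not in $S_i$, so $\varphi(\eta_i\gamma_i) < c_i$. Hence $\varphi_\omega(\eta\gamma) \leq c$.

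\smallskip
(2) \emph{In case {\rm (B)}, for each $n \geq 1$, every $\gamma \in \mathbf{\Gamma}$ is a product of $8m$ $n$-th powers of elements of $\mathbf{\Gamma}$.}

Let $j(i)$ be the largest $j \leq i$ with $\gamma_i \in (\Lambda_j^{(n)})^{8m}$. By Lemma \ref{Lemma_chain}(i), $j(i)$ exists for $\omega$-almost all $i$ and tends to infinity along $\omega$. Write $\gamma_i = \theta_{1,i}^n \cdots \theta_{8m,i}^n$ with $\theta_{t,i} \in \Lambda_{j(i)}$. Each sequence $(\theta_{t,i})_i$ then defines an element of $\mathbf{\Gamma}$.

\smallskip
(3) \emph{In case {\rm (C)}, $\mathbf{\Gamma}$ is a $\bK$-subspace of $\Gamma^\omega$.}

This is immediate from Lemma \ref{Lemma_chain}(ii).

\smallskip
We now form an increasing sequence of countable subgroups of $\mathbf{\Gamma}$, starting with the trivial one. At each step, adjoin an element $\gamma$ as in (1) for every finite subset of the current group. In case (B), also adjoin the elements provided by (2), for all current elements and all $n$. In case (C), also adjoin all scalar multiples. Let $\Gamma'$ be the union. It is countable, and (1) holds within $\Gamma'$. Its abelianization is divisible in case (B), and it is a subspace in case (C).

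Let $N' < N^\omega$ be generated by the sets $f_k'(\Gamma')$. When \eqref{diag} holds, include also all values on $\Gamma'$ of the maps induced by the $\beta_{k,j}$. In case (C), the resulting group is a subspace. The identities expressing nilpotency, degree and multilinearity all pass to ultrapowers.

Finally, apply Lemma \ref{Lemma_limit} to $N'$ and the constant sequence of systems $(N,X,\mu,B)$. The resulting system has $\mu'(B') = \mu(B)$ and $\varphi' = \varphi_\omega$ on $\Gamma'$. By (1), no set $E^{-1}\{\varphi' > c\}$ with $E \subset \Gamma'$ finite equals $\Gamma'$. \qed

\section{Proof of Theorem \ref{Thm_MainComb}}
\label{sec:prfcomb}

Fix $V$ as in Theorem \ref{Thm_Corr}, depending only on $\Lambda$ and $q$. Let $(G,X,\mu,B)$ be the system which that theorem associates with $P_o$, so that $\mu(B) \geq \delta := \frac{1}{2}m_G(V)\,d^*(P_o)$. By Theorem \ref{Thm_MainErg} with $N = G$, the set $S' = \{\lambda \in \Lambda : \varphi(\lambda) \geq c'\}$ is syndetic in $\Lambda$, for some $c' > 0$ depending only on $G,\Lambda,\delta,r$ and $d$. For $\lambda \in S'$, all $f_k(\lambda)$ lie in $\Lambda^q$, and so
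\[
d^*\Big(P_o \cap \bigcap_{k=1}^r f_k(\lambda)^{-1}P_o\Big) \geq \frac{\varphi(\lambda)}{m_G(V)} \geq \frac{c'}{m_G(V)}.
\]
Thus $S' \subset S$ for $c = c'/m_G(V)$. \qed

\appendix

\section{The conjecture for countable discrete rings}

\subsection*{Proof of Theorem \ref{Thm_Rest}(i)}

A countable discrete ring is a cut-and-project set in itself, with $H$ trivial. We must show that any counterexample to Conjecture \ref{Conj} yields one of this kind.

Given a counterexample, apply Theorem \ref{Thm_Corr} to $P_o$ and form the product system of Subsection \ref{subsec:prod}. By \eqref{into} and Theorem \ref{Thm_Corr}, each set $\{\lambda \in \Lambda^4 : \widetilde{\varphi}(\lambda) \geq 1/i\}$ is contained in the set from the conjecture, and so is not $\Lambda$-syndetic. Proposition \ref{Prop_transfer}, with $c_i = 1/i$, now gives countable abelian groups $\Gamma'$ and $N'$, a system $(N',X',\mu',B')$ with $\mu'(B') > 0$, and maps
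\[
f'_k(\gamma) = \sum_{j=1}^d \beta_{k,j}(\gamma,\ldots,\gamma), \qquad k = 1,\ldots,r+1.
\]
Here the $\beta_{k,j}$ are multi-additive, and $\{\varphi' > 0\}$ is not syndetic in $\Gamma'$.

Introduce symbols $y_{k,j}$ and consider the countable tensor ring
\[
R' = \bigoplus_{t \geq 1} \Big(\Gamma' \oplus \bigoplus_{k,j} \bZ y_{k,j}\Big)^{\otimes t}.
\]
Expand the tensor powers into direct summands, and let $\rho : R' \ra \Gamma'$ be the projection onto the summand $\Gamma'$ of degree one. Let $\pi : R' \ra N'$ be the additive map given by $\beta_{k,j}$ on $\bZ y_{k,j} \otimes (\Gamma')^{\otimes j}$, and by zero on all other summands. The polynomials $g_k(x) = \sum_j y_{k,j}x^j$ over $R'$ satisfy
\[
\pi(g_k(x)) = f_k'(\rho(x)) \quad \textrm{for all $x \in R'$}.
\]

For $\xi \in X'$, let $P_\xi = \{z \in R' : \pi(z)\xi \in B'\}$. By Fatou's lemma, $P_\xi$ has positive upper density along a fixed F\o lner sequence for a set of $\xi$ of positive measure. Choose such a $\xi$ outside the countably many null sets
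\[
\pi(z)^{-1}\Big(B' \cap \bigcap_k f_k'(\gamma)^{-1}B'\Big), \qquad z \in R', \quad \varphi'(\gamma) = 0.
\]
If $z$ and all the $z + g_k(x)$ belong to $P_\xi$, then $\varphi'(\rho(x)) > 0$. Since $\rho$ is a surjective homomorphism, the set of such $x$ is not syndetic. So the conjecture fails for $\Lambda = R'$ and $P_o = P_\xi$. \qed

\subsection*{Proof of Theorem \ref{Thm_Rest}(ii)}

Let $U$ and $E$ be $\bF_2$-vector spaces with bases $(e_i)_{i \geq 1}$ and $(e_{ij})_{i<j}$. We identify $E$ with the set of finite graphs on $\bN$. Make $R = \bF_2 \oplus U \oplus E$ a unital algebra by setting $e_ie_j = e_{ij}$ for $i < j$, and all other products of basis vectors of $U \oplus E$ equal to zero. For $a \in \bF_2$, $v \in U$ and $w \in E$, we have
\[
(a+v+w)^2 = a + v^2,
\]
and $v^2$ is the clique on the support of $v$. Let $U_n$ and $E_n$ be spanned by the basis vectors with indices at most $n$.

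Suppose that the assertion about graphs fails. Then there are $\delta > 0$, an infinite set $J \subset \bN$ with gaps at least $4$, and families $\mathcal{A}_n \subset E_n$, $n \in J$, of density at least $\delta$ and without clique differences. Put
\[
z_n = e_{n+1,n+2} + e_{n+3,n+4} \qquad \textrm{and} \qquad P_o = \bigcup_{n \in J} (z_n + U_n + \mathcal{A}_n).
\]
Then $P_o$ has density at least $\delta/2$ in each of the F\o lner sets $z_n + \bF_2 + U_n + E_n$, $n \in J$.

Assume that $a + v^2$ is a difference of two elements of $P_o$. Then $a = 0$. The two elements cannot come from blocks with indices $n' < n$: in that case $v^2$ would induce exactly two disjoint edges on $\{n+1,\ldots,n+4\}$, which no clique does. So they come from the same block, and $v^2$ is a difference of two members of some $\mathcal{A}_n$. Hence the support of $v$ has at most one element. The elements $a+v+w$ with this property do not form a syndetic subset of $R$. Thus Conjecture \ref{Conj} fails for $\Lambda = R$ and $f_1(x) = x^2$. \qed

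\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Graph-codes}, European J. Combin. 116 (2024), 103880.

\bibitem{BHMP} V. Bergelson, B. Host, R. McCutcheon and F. Parreau, \emph{Aspects of uniformity in recurrence}, Colloq. Math. 84/85 (2000), 549--576.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996), 725--753.

\bibitem{BLM} V. Bergelson, A. Leibman and R. McCutcheon, \emph{Polynomial Szemer\'edi theorems for countable modules over integral domains and finite fields}, J. Anal. Math. 95 (2005), 243--296.

\bibitem{BM} V. Bergelson and R. McCutcheon, \emph{An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. 146 (2000), no. 695.

\bibitem{BRM} V. Bergelson and S. Rodr\'iguez-Mart\'in, \emph{Product sets in sets of returns and positivity of symmetric ergodic averages}, arXiv:2608.02873.

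\bibitem{BZ} V. Bergelson and R. Zelada, \emph{Sets of large values of polynomial multi-correlation functions}, arXiv:2605.23050.

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{A Szemer\'edi type theorem for sets of positive density in approximate lattices}, arXiv:2402.17158.

\bibitem{BH} M. Bj\"orklund and T. Hartnick, \emph{Approximate lattices}, Duke Math. J. 167 (2018), 2903--2964.

\bibitem{BHK} M. Bj\"orklund, T. Hartnick and Y. Karasik, \emph{Intersection spaces and multiple transverse recurrence}, arXiv:2108.09064.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Anal. Math. 45 (1985), 117--168.

\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An Irregular Mind, Bolyai Soc. Math. Stud. 21 (2010), 261--334.

\bibitem{Hr} E. Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. 25 (2012), 189--243.

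\bibitem{L98} A. Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. 8 (1998), 853--931.

\bibitem{L02} A. Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. 129 (2002), 29--60.

\bibitem{MW} J.-C. Massicot and F. O. Wagner, \emph{Approximate subgroups}, J. \'Ec. polytech. Math. 2 (2015), 55--63.

\bibitem{RDT} N. de Rancourt, P. Dodos and K. Tyros, \emph{Uniformity of extremal graph-codes}, arXiv:2602.03298.

\bibitem{Sa} T. Sanders, \emph{On a nonabelian Balog--Szemer\'edi-type lemma}, J. Aust. Math. Soc. 89 (2010), 127--132.

\bibitem{Va} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\bibitem{Wa} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012), 1667--1688.

\bibitem{ZK14} P. Zorin-Kranich, \emph{A nilpotent IP polynomial multiple recurrence theorem}, J. Anal. Math. 123 (2014), 183--225.

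\bibitem{ZK16} P. Zorin-Kranich, \emph{Norm convergence of multiple ergodic averages on amenable groups}, J. Anal. Math. 130 (2016), 219--241.

\end{thebibliography}

\end{document}
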